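\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\title{Constant Weight Codes and the Johnson Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We construct binary constant weight codes by repeatedly blowing up a packing
and thinning its blocks with Reed-Solomon codes. For every fixed distance
$2h+2$ and all weights $w=n^{o(1)}$ these codes meet the Johnson bound
asymptotically. This improves the bound from Bose-Chowla sequences by a factor
$h!$. For $w\leq n^{o(1/\log\log n)}$ they meet the Johnson bound at all
distances, which extends R\"odl's theorem on packings to rapidly growing block
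sizes. We also come within a factor $O(\sqrt h)$ of the Johnson bound if
$hw^2=o(n)$, and within a factor $e^{o(w)}$ if $w=o(n)$.
\end{abstract}
\noindent {\it Keywords: $A(n,d,w)$, constant weight codes, $B_h$-sequences,
Johnson bound, packings, Erd\H{o}s-Hanani problem.}

\section{Introduction}
\noindent Let $A(n,d,w)$ be the largest size of a binary code of length $n$,
minimum distance $\geq d$ and constant weight $w$. Throughout, $h$ and $w$ are
integers with $1\leq h<w\leq n$, and $t=w-h$. We define
\begin{eqnarray*}
J(n,h,w) &:=& \binom{n}{t}\Big/\binom{w}{t}\ =\ \binom{n}{w}\Big/\binom{n-t}{h},\\
\rho(n,h,w) &:=& A(n,2h+2,w)/J(n,h,w).
\end{eqnarray*}
Johnson's bound \cite{Jo} states that the density $\rho(n,h,w)$ is at most $1$.

The standard lower bound is due to Graham and Sloane \cite{GS}, and uses the
$B_h$-sequences of Bose and Chowla \cite{BC}. For fixed $h$ and $w=o(n)$ it
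gives $\rho(n,h,w)\geq(1-o(1))/h!$. Derksen \cite{De} extended this
construction and applied it to codes without a weight restriction. There too, a
factorial separates the construction from the packing bound. We ask whether this
factorial is necessary, and we show that for codes of small relative weight it
is not. More precisely, we prove the following as $n\to\infty$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item We have $\rho(n,h,w)\to1$ if $h$ is fixed and $w=n^{o(1)}$. The same
holds for arbitrary $h$ if $w\leq n^{o(1/\log\log n)}$ (Theorem~\ref{main} and
Corollary~\ref{cormain}).
\item If $hw^2=o(n)$, then $\rho(n,h,w)\geq(1-o(1))h^he^{-h}/h!$
(Theorem~\ref{theosqrt}). For large $h$ this is about $1/\sqrt{2\pi h}$.
\item If $w\to\infty$ and $w=o(n)$, then $\rho(n,h,w)=e^{-o(w)}$
(Theorem~\ref{theoag} and Corollary~\ref{corag}).
\end{enumerate}
Our method does not reach weights near $n/2$, so it does not improve Derksen's
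bound for unrestricted codes.

Erd\H{o}s and Hanani \cite{EH} conjectured that $\rho(n,h,w)\to1$ for fixed $h$
and $w$. This was proved by R\"odl \cite{Ro}, and Keevash \cite{Ke} later
obtained exact designs. To our knowledge, the versions of these methods that
allow $w$ to grow need $\binom wh$ to be at most logarithmic in $n$ (see for
example \cite{ABKV}). This means $w=O((\log n)^{1/h})$ for fixed $h$, and
$w=O(\log\log n)$ for $h=w/2$. Algebraic constructions reach larger weights in
special cases, such as $h=1$ or fixed $t$ (see \cite{GS,Ku}). If $n$ is a power
of $4$ and $w=o(n)$, then translates of the Preparata and Goethals codes
\cite[Chapter 15]{McWS} give the limiting densities $1$ for $h=2$ and $1/3$ for
$h=3$. If $w=o(n)$ and $h/w$ tends to a constant in $(0,1)$, then both the
Gilbert-Varshamov bound and the codes of Ericson and Zinoviev \cite{EZ} have a
density that is exponentially small in $w$.

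The ingredients of our construction are classical. Kautz and Singleton
\cite{KS} used graphs of polynomials as constant weight codewords, and \cite{EZ}
does the same with algebraic curves. Blowing up points and filling in truncated
transversal designs goes back to Wilson \cite{Wi}. Restricting a finite geometry
to a random set of points was used for coverings by Gordon, Patashnik,
Kuperberg and Spencer \cite{GPKS}. Taking many small random steps is in the
spirit of \cite{Ro}. What we add is that these operations make the block size
follow a Markov chain, which can be steered to any prescribed value in very few
steps. We do not use R\"odl's theorem, so we also obtain a short proof of it.

In Section~\ref{sec2} we relate codes to packings and recall the limits of
$B_h$-sequences. The construction is given in Section~\ref{sec3}. In
Section~\ref{sec4} we derive the asymptotic statements (a), (b) and (c).
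Section~\ref{sec5} contains a table. All logarithms are natural, and we write
$[n]=\{1,\dots,n\}$.

\section{Packings and $B_h$-sequences}\label{sec2}
\noindent We identify a binary word with its support.
\begin{definition}
A $t$-\emph{packing} on a finite set $V$ is a family of subsets of $V$, called
\emph{blocks}, such that every block has at least $t$ points and any two blocks
have at most $t-1$ points in common. The \emph{excess} of a block $S$ is
$\#S-t$.
\end{definition}
\noindent Every $t$-subset of $V$ lies in at most one block. The blocks of a
packing may have different sizes.

\begin{proposition}\label{prop1}
Let $\PP$ be a $t$-packing on a set of at most $n$ points. If $M$ of the
$t$-subsets lie in a block of excess $h$, then
$$
\rho(n,h,w)\geq M\Big/\binom nt.
$$
\end{proposition}
\begin{proof}
There are $M/\binom wt$ blocks of excess $h$. They have weight $w$, and any two
of them are at distance at least $2(w-t+1)=2h+2$.
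\end{proof}

A sequence $g_1,\dots,g_n$ in an abelian group is a $B_h$-sequence if the sum
of $h$ of its terms, with repetitions allowed, determines the multiset of
indices. Following \cite{De}, let $c(n,h)$ be the least order of an abelian
group that contains such a sequence. The bound of \cite{GS,De} is
\begin{equation}\label{eqGS}
A(n,2h+2,w)\geq\frac1{c(n,h)}\binom nw,
\end{equation}
and \cite{BC} gives $c(n,h)\leq(1+o(1))n^h$ for fixed $h$. The following
well-known count shows that better $B_h$-sequences could not give our results.

\begin{proposition}\label{prop2}
The right-hand side of (\ref{eqGS}) is at most
$J(n,h,w)/\binom h{\lfloor h/2\rfloor}$.
\end{proposition}
\begin{proof}
Consider the elements $\sum_{i\in X}g_i-\sum_{i\in Y}g_i$, where
$X,Y\subseteq[n]$ are disjoint, $\#X=\lceil h/2\rceil$ and
$\#Y=\lfloor h/2\rfloor$. If $(X,Y)$ and $(X',Y')$ give the same element, then
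the multisets $X+Y'$ and $X'+Y$ are equal. Since $X\cap Y=\emptyset$, this
forces $X=X'$ and $Y=Y'$. Hence
$$
c(n,h)\geq\binom nh\binom h{\lfloor h/2\rfloor}\geq
\binom{n-t}h\binom h{\lfloor h/2\rfloor}.\qedhere
$$
\end{proof}

\section{A construction for packings}\label{sec3}
\noindent The basic step replaces every point by $s$ copies. It loses none of
the $t$-sets that lie above a covered $t$-set, and it changes the block sizes
in a way that we can control.

\begin{proposition}\label{propthin}
Let $\PP$ be a $t$-packing on $V$ and let $s$ be a positive integer. For every
block $S$ choose a prime $q_S\geq\max\{s,\#S\}$. Then there is a random
$t$-packing $\PP'$ on $V\times[s]$ with the following property. Suppose that
$T'\subseteq V\times[s]$ projects bijectively onto a $t$-subset of a block
$S\in\PP$ of excess $x$. Then $T'$ lies in a block of $\PP'$, and the excess of
this block has the binomial distribution with parameters $x$ and $s/q_S$.
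\end{proposition}
\begin{proof}
Let $S$ be a block and put $q=q_S$. Fix distinct elements $a_v\in\F_q$ for
$v\in S$. Choose injections $\iota_v:[s]\to\F_q$ for $v\in S$, uniformly and
independently at random. For a polynomial $f\in\F_q[X]$ of degree $<t$ we define
$$
S_f=\{(v,i)\in S\times[s]\mid\iota_v(i)=f(a_v)\}.
$$
Let $\PP'$ consist of all sets $S_f$ with at least $t$ points, as $S$ runs
through $\PP$.

Every $S_f$ projects injectively into $S$. So sets that come from different
blocks of $\PP$ have at most $t-1$ common points. If $f\neq f'$, then every
point of $S_f\cap S_{f'}$ gives a different zero $a_v$ of $f-f'$, and there are
at most $t-1$ of these. Therefore $\PP'$ is a $t$-packing.

Now let $T'=\{(v,i_v)\mid v\in T\}$, where $T\subseteq S$ and $\#T=t$. There is
a unique $f$ of degree $<t$ with $f(a_v)=\iota_v(i_v)$ for all $v\in T$, and we
have $T'\subseteq S_f$. The excess of $S_f$ is the number of
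$v\in S\setminus T$ for which $f(a_v)$ lies in the image of $\iota_v$. The
polynomial $f$ depends only on the $\iota_v$ with $v\in T$. Given these, the
$x$ events in question are independent, and each has probability $s/q$.
\end{proof}

To choose $q_S$ we use a consequence of Ingham's theorem \cite{In}. There is a
constant $z_0$ such that
\begin{equation}\label{eqprime}
\mbox{for every real $z\geq z_0$ there is a prime in $[z,z+z^{3/4}]$.}
\end{equation}

\begin{lemma}\label{lemaim}
Suppose that $0<\mu\leq x$ and $s\geq\max\{z_0,2t,2\mu\}$. Then there is a
prime $q\geq\max\{s,t+x\}$ such that
$$
\mu-\mu s^{-1/4}\leq xs/q\leq\mu.
$$
\end{lemma}
\begin{proof}
Put $z=xs/\mu$. We have $z\geq s\geq2t$ and $z\geq2x$, so $z\geq t+x$. By
(\ref{eqprime}) there is a prime $q$ with $z\leq q\leq z(1+s^{-1/4})$, and this
prime has the required properties.
\end{proof}
\noindent If we apply Proposition~\ref{propthin} to a block of excess $x$ with
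this prime, then we say that we \emph{aim at} $\mu$. We can now prove the main
result.

\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $C$ such that
$$
\rho(n,h,w)\geq1-\eps
$$
whenever $1\leq h<w$ and $n\geq w^{C\log\log(16h)}$.
\end{theorem}
\begin{proof}
It suffices to prove $\rho(n,h,w)\geq1-24\eps$ for $\eps\leq1/16$. Define
$$
m=\lceil h/\eps\rceil,\qquad E=\lceil\eps^{-2}\rceil,\qquad\lambda=\eps/E,
$$
$$
R_1=\lceil8\log\log(2m)\rceil,\qquad R_2=\lceil2E/(\lambda\eps)\rceil,\qquad
R=1+R_1+R_2.
$$
Note that $m\geq16h$ and $E\geq256$. Let $s$ be the least prime with
$$
s\geq\max\{z_0,\ 2w,\ (2m/\lambda)^4\}.
$$
We have $s=O(w^4)$ and $R=O(\log\log(16h))$, with constants that depend only on
$\eps$. Since $w\geq2$, we can choose $C$ so large that
$$
n_0:=\lfloor n/s^R\rfloor\geq w^2/\eps.
$$
By Lemma~\ref{lemaim}, for a block of excess $x$ we may aim at any $\mu$ with
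$0<\mu\leq\min\{x,2m\}$. The new excess then has its mean in
$[\mu-\lambda,\mu]$.

\medskip\noindent{\it The packing.}
We start with the $t$-packing on $[n_0]$ whose only block is $[n_0]$. Its
excess is $n_0-t\geq m$. We apply Proposition~\ref{propthin} for $R$ rounds,
with fresh random choices in every round. In the first round we aim at $m$.
Before each later round we discard the blocks whose excess is not in $[h,2m]$.
A remaining block of excess $x=h+y$ is treated as follows.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item If $y>E$, then we aim at $h+y^{3/4}$.
\item If $1\leq y\leq E$, then we aim at $x-\lambda$.
\item If $y=0$, then we take $q_S=s$, so that the excess stays equal to $h$.
\end{enumerate}
The result is a random $t$-packing $\PP$ on $[n_0]\times[s]^R$. This set has at
most $n$ points.

Fix a $t$-subset $T$ of $[n_0]\times[s]^R$ whose points have distinct first
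coordinates. After round $r$, consider the block that contains the projection
of $T$ to $[n_0]\times[s]^r$. By Proposition~\ref{propthin} such a block exists
until one is discarded, and its excess follows a nonincreasing Markov chain with
binomial transitions. For the analysis we let this chain run indefinitely. We
claim that it is equal to $h$ after $R$ rounds with probability at least
$1-23\eps$.

\medskip\noindent{\it The first round.}
The new excess has its mean in $[m-1,m]$ and variance at most $m$. By
Chebyshev's inequality it lies in $[m/2-1,3m/2]\subseteq[h,2m]$, except with
probability at most $4/m\leq4\eps$.

\medskip\noindent{\it Rounds of type} (i).
A binomial variable with $x$ trials and mean $\nu$ has variance at most
$x-\nu$. So here the variance is at most $y-y^{3/4}+\lambda\leq y$. We say that
the round fails if the new excess differs from its mean by at least $y^{3/4}/2$.
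This has probability at most $4y^{-1/2}$. If the round does not fail, then the
new excess $h+y'$ satisfies
$$
0\leq y'\leq\tfrac32y^{3/4}\leq\min\{y/2,\ y^{7/8}\},
$$
where we used $y>256$. Up to the first failure, the values of $y$ in rounds of
type (i) all exceed $E$, and each is at most half the previous one. So the
probability that one of these rounds fails is at most
$$
4E^{-1/2}\sum_{j\geq0}2^{-j/2}\leq14\eps.
$$
If none fails, then there are at most $R_1$ such rounds, because
$$
(2m)^{(7/8)^{R_1}}\leq e<E.
$$

\medskip\noindent{\it Rounds of type} (ii).
The decrease $Y$ of the excess is a binomial variable with its mean in
$[\lambda,2\lambda]$. Hence
$$
\Pr(Y\geq1)\geq1-e^{-\lambda}\geq\lambda/2,\qquad
\Pr(Y\geq2)\leq(2\lambda)^2/2=2\lambda^2.
$$
The excess can decrease in at most $E$ rounds of this type. So the expected
number of these rounds is at most $2E/\lambda$. It follows that the probability
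of $Y\geq2$ in one of them is at most
$$
(2E/\lambda)\cdot2\lambda^2=4\eps.
$$
By Markov's inequality, the probability that there are more than $R_2$ of them
is at most $\eps$.

If none of these exceptional events occurs, then the excess reaches $h$ within
$1+R_1+R_2$ rounds and stays there. The exceptional probabilities add up to at
most $(4+14+4+1)\eps$, which proves the claim.

\medskip\noindent{\it Counting.}
There are $\binom{n_0}ts^{Rt}$ choices for $T$. By the claim, for some outcome
of $\PP$ at least a proportion $1-23\eps$ of them lie in a block of excess $h$.
Since $n<(n_0+1)s^R$, we have
$$
\binom{n_0}ts^{Rt}\Big/\binom nt\geq\prod_{i=0}^{t-1}\frac{n_0-i}{n_0+1}
\geq1-\frac{t^2}{n_0}\geq1-\eps.
$$
Proposition~\ref{prop1} now gives
$\rho(n,h,w)\geq(1-23\eps)(1-\eps)\geq1-24\eps$.
\end{proof}

Every round multiplies the length by at least $w$. For larger weights we
therefore use a single round, in the following form. By a curve we mean a
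smooth, projective, absolutely irreducible curve.

\begin{proposition}\label{propcurve}
Suppose that there is a curve of genus $g$ over $\F_q$ with at least $N$
rational points, where $N\geq2w$. Then
$$
\rho(n,h,w)\geq q^{-g}\,e^{-w^2/N}\,
\binom{n-t}h\frac1{q^h}\Big(1-\frac1q\Big)^{n-w}.
$$
\end{proposition}
\begin{proof}
Let $P_1,\dots,P_N$ be distinct rational points, let $D=(t-1)P_1$, and let $u$
be a local parameter at $P_1$. By the Riemann-Roch theorem, the space $L(D)$ has
at least $q^{t-g}$ elements. For $f\in L(D)$ put $f_1=(u^{t-1}f)(P_1)$, and put
$f_k=f(P_k)$ for $k\geq2$. If $f\neq0$ and $f_k=0$, then $P_k$ occurs in the
effective divisor $(f)+D$, which has degree $t-1$. So for distinct
$f,f'\in L(D)$ we have $f_k=f'_k$ for at most $t-1$ indices $k$.

Choose pairs $(a_j,b_j)\in[N]\times\F_q$ for $j\in[n]$, uniformly and
independently at random, and define
$$
S_f=\{j\in[n]\mid f_{a_j}=b_j\}.
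$$
We call $f$ good if $\#S_f=w$ and the $a_j$ with $j\in S_f$ are distinct. If
$f\neq f'$ are good, then $\#(S_f\cap S_{f'})\leq t-1$. So the good functions
give distinct words of weight $w$ at distance at least $2h+2$ from each other.

The event $f_{a_j}=b_j$ has probability $1/q$ and is independent of $a_j$.
Therefore the expected number of good functions is at least
$$
q^{t-g}\binom nw\frac1{q^w}\Big(1-\frac1q\Big)^{n-w}
\prod_{i=0}^{w-1}\Big(1-\frac iN\Big).
$$
The last product is at least $e^{-w^2/N}$, because $1-x\geq e^{-2x}$ for
$0\leq x\leq1/2$. Dividing by $J(n,h,w)=\binom nw/\binom{n-t}h$ completes the
proof.
\end{proof}

\section{Asymptotics}\label{sec4}
\noindent In this section $n\to\infty$, and $h$ and $w$ may depend on $n$.
Theorem~\ref{main} and Johnson's bound determine the asymptotics of
$A(n,2h+2,w)$ in the following ranges.

\begin{corollary}\label{cormain}
\begin{enumerate}
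\renewcommand{\theenumi}{\alph{enumi}}
\item If $h$ is fixed and $w=n^{o(1)}$, then
$$
A(n,2h+2,w)=(1+o(1))\frac{h!}{n^h}\binom nw.
$$
\item If $w\leq n^{o(1/\log\log n)}$, then uniformly in $1\leq h<w$ we have
$$
A(n,2h+2,w)=(1+o(1))\binom n{w-h}\Big/\binom wh.
$$
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases $\log w\cdot\log\log(16h)=o(\log n)$. So for every $\eps>0$,
Theorem~\ref{main} applies once $n$ is large. In case (a) we also use
$\binom{n-t}h=(1+o(1))n^h/h!$.
\end{proof}

For larger weights we use Proposition~\ref{propcurve}. The binomial probability
in that bound is largest when $q$ is equal to
$$
q_0:=(n-t)/h.
$$

\begin{lemma}\label{lembin}
If $q_0\geq2$ and $q=(1+\eta)q_0$ with $\eta\geq0$, then
$$
\binom{n-t}h\frac1{q^h}\Big(1-\frac1q\Big)^{n-w}\geq
\frac{h^he^{-h}}{h!}\,e^{-2\eta^2h}\geq\frac{e^{-2\eta^2h}}{e\sqrt h}.
$$
\end{lemma}
\begin{proof}
Put $k=n-t$, $\beta(p)=\binom khp^h(1-p)^{k-h}$, $p_0=1/q_0=h/k$ and $p=1/q$.
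We have to estimate $\beta(p)$. The function $\phi(j)=j!\,e^j/j^j$ is
increasing, and $\phi(j)\leq e\sqrt j$. Hence
$$
\beta(p_0)=\frac{\phi(k)}{\phi(k-h)\phi(h)}\geq\frac1{\phi(h)}
=\frac{h^he^{-h}}{h!}\geq\frac1{e\sqrt h}.
$$
From $\log x\leq x-1$ and $p\leq1/2$ we get
$$
\log\frac{\beta(p_0)}{\beta(p)}\leq
h\,\frac{p_0-p}p-(k-h)\frac{p_0-p}{1-p}
=\frac{k(p_0-p)^2}{p(1-p)}\leq2\eta^2h.\qedhere
$$
\end{proof}

\begin{theorem}\label{theosqrt}
If $hw^2=o(n)$, then
$$
\rho(n,h,w)\geq(1-o(1))\frac{h^he^{-h}}{h!}.
$$
\end{theorem}
\begin{proof}
We have $w^2=o(q_0)$. By (\ref{eqprime}) there is a prime $q=(1+\eta)q_0$ with
$0\leq\eta\leq q_0^{-1/4}$. Apply Proposition~\ref{propcurve} to the projective
line, with $g=0$ and $N=q$. We have $w^2/N\to0$ and
$\eta^2h\leq w/\sqrt{q_0}\to0$, so the result follows from Lemma~\ref{lembin}.
\end{proof}

To go beyond $\sqrt n$ we use modular curves, as in \cite{TVZ} (see also
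\cite[Chapter 4.1]{TV}). Let $p\geq5$ and $r\neq p$ be primes. Then the
reduction of $X_0(r)$ modulo $p$ is a curve of genus at most $(r+1)/12$ with at
least $(p-1)(r+1)/12$ rational points over $\F_{p^2}$.

\begin{theorem}\label{theoag}
There is an absolute constant $C$ such that for $1\leq h<w\leq n/2$ and
$n/h\geq C$ we have
$$
\rho(n,h,w)\geq\frac1{e\sqrt h}
\exp\Big(-Cw\Big(\frac hn\Big)^{1/4}\Big(\log\frac nh\Big)^{1/2}\Big).
$$
\end{theorem}
\begin{proof}
We have $n/(2h)\leq q_0\leq n/h$, so we may assume that $q_0$ is large. By
(\ref{eqprime}) there is a prime $p$ with
$$
\sqrt{q_0}\leq p\leq\sqrt{q_0}\,(1+q_0^{-1/8}).
$$
Put $q=p^2=(1+\eta)q_0$. Then $0\leq\eta\leq3q_0^{-1/8}$, and therefore
$2\eta^2h=O(w/\sqrt p)$. By Proposition~\ref{propcurve} and Lemma~\ref{lembin}
it suffices to find a curve over $\F_q$ with $N\geq2w$ and
\begin{equation}\label{eqloss}
g\log q+\frac{w^2}N\leq12w\sqrt{\frac{\log p}p}.
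\end{equation}
Put $\gamma=w/\sqrt{p\log p}$.

If $\gamma\leq1$, then $w\leq p$. The projective line with $N=p^2$ has $g=0$
and $w^2/N\leq w/p$, so it satisfies (\ref{eqloss}).

Suppose that $\gamma>1$. By Bertrand's postulate there are at least two primes
in $[12\gamma,48\gamma]$. Let $r$ be one that is different from $p$, and take
the curve $X_0(r)$. We have $g\leq5\gamma$, and we can take
$$
N\geq(p-1)\gamma\geq\frac w2\sqrt{\frac p{\log p}}\geq2w.
$$
This gives $g\log q\leq10w\sqrt{(\log p)/p}$ and
$w^2/N\leq2w\sqrt{(\log p)/p}$, so (\ref{eqloss}) holds again.
\end{proof}

\begin{corollary}\label{corag}
If $w\to\infty$ and $w=o(n)$, then uniformly in $1\leq h<w$ we have
$\rho(n,h,w)=e^{-o(w)}$ and
$$
\log A(n,2h+2,w)=t\log\frac nw+t-h\log\frac wh+o(w).
$$
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{theoag}, because
$h/n\leq w/n\to0$. The second follows from the first, from
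$$
\log J(n,h,w)=t\log n-\log(w!/h!)+O(w^2/n),
$$
and from Stirling's formula.
\end{proof}

In this range the construction of \cite{EZ} gives the first term
$t\log(n/w)$, up to $o(w)$. When $h/w$ tends to a constant in $(0,1)$, the
Gilbert-Varshamov bound is smaller than the true value by a factor
$\binom wh e^{o(w)}$.

We do not know whether $\rho(n,h,w)\to1$ for fixed $h\geq3$ and $w=n^c$ with a
fixed $c>0$. Theorem~\ref{main} shows that the limit inferior tends to $1$ as
$c\to0$.

\section{Table of improved bounds for $A(n,d,w)$}\label{sec5}
\noindent The table lists limiting values of lower bounds for $\rho(n,h,w)$,
where $d=2h+2$ is fixed and $w=o(\sqrt n)$. Under ``old'' we give the value
$1/h!$ from \cite{GS,De}. Under ``ceiling'' we give the value that (\ref{eqGS})
cannot exceed for any $B_h$-sequence, by Proposition~\ref{prop2}. Under ``new''
we give the bound of Theorem~\ref{theosqrt}, and the last column is the quotient
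of the new and the old bound. For $w=n^{o(1)}$, Corollary~\ref{cormain} replaces
every entry of the ``new'' column by the optimal value $1$.

\begin{center}
\begin{tabular}{||c|c|c|c|c|c||}
\hline\hline
$h$ & $d$ & old & ceiling & new & ratio\\
\hline\hline
4  & 10 & $4.17\cdot10^{-2}$  & $1/6$    & 0.195 & $4.69$\\
5  & 12 & $8.33\cdot10^{-3}$  & $1/10$   & 0.175 & $21.1$\\
6  & 14 & $1.39\cdot10^{-3}$  & $1/20$   & 0.161 & $116$\\
7  & 16 & $1.98\cdot10^{-4}$  & $1/35$   & 0.149 & $751$\\
8  & 18 & $2.48\cdot10^{-5}$  & $1/70$   & 0.140 & $5.63\cdot10^{3}$\\
9  & 20 & $2.76\cdot10^{-6}$  & $1/126$  & 0.132 & $4.78\cdot10^{4}$\\
10 & 22 & $2.76\cdot10^{-7}$  & $1/252$  & 0.125 & $4.54\cdot10^{5}$\\
11 & 24 & $2.51\cdot10^{-8}$  & $1/462$  & 0.119 & $4.77\cdot10^{6}$\\
12 & 26 & $2.09\cdot10^{-9}$  & $1/924$  & 0.114 & $5.48\cdot10^{7}$\\
13 & 28 & $1.61\cdot10^{-10}$ & $1/1716$ & 0.110 & $6.85\cdot10^{8}$\\
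14 & 30 & $1.15\cdot10^{-11}$ & $1/3432$ & 0.106 & $9.24\cdot10^{9}$\\
\hline\hline
\end{tabular}
\end{center}

\end{document}
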